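\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The co-index of symmetry of compact Riemannian manifolds of arbitrary cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
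\maketitle

\begin{abstract}
We extend the structure theory for the co-index of symmetry from compact homogeneous spaces to all compact Riemannian manifolds without local symmetric factors. We bound the dimension in terms of the co-index, the cohomogeneity and the dimension of the centre of the isometry group, and we show that the bound is optimal for every positive cohomogeneity. We then classify the simply connected manifolds of co-index at most three. They have dimension at most five, whereas co-index four occurs in every dimension $n\geq 6$.
\end{abstract}

\section{Introduction}

A Killing field $X$ on an $n$-dimensional Riemannian manifold $M$ is a transvection at $q\in M$ if $(\nabla X)_q=0$. Among complete manifolds, the symmetric spaces are those with $n$ linearly independent transvections at every point. Olmos, Reggiani and Tamaru \cite{ORT} defined the index of symmetry $i_{\mf s}(M)$ as the minimum over $q\in M$ of the dimension of the space of transvections at $q$. The co-index of symmetry is $k=n-i_{\mf s}(M)$.

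These notions make sense for every Riemannian manifold, but their structure theory has been developed for homogeneous spaces. The central result is due to Berndt, Olmos and Reggiani \cite[Theorem 5.3]{BOR}. If $M$ is compact, simply connected and homogeneous, and has no symmetric de Rham factor, then $k\geq2$ and some semisimple normal subgroup $G'$ of the isometry group, with $2\dim G'\leq k(k+1)$, is transitive. In particular $n\leq k(k+1)/2$. The same paper classifies the homogeneous spaces with $k\leq3$. Homogeneous spaces with $k=4$ were studied by Reggiani \cite{Reg}, K\"ahler flag manifolds by Podest\`a \cite{Pod}, and homogeneous fibrations by Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez \cite{COR}.

Our aim is to remove homogeneity from the theorem and from the classification in \cite{BOR}, and to find the optimal bound in this generality. We say that $M$ has \emph{no local symmetric factor} if no non-empty open subset is isometric to a product $S\times M'$ with $S$ locally symmetric of positive dimension ($M'$ may be a point). For complete real analytic metrics, in particular for homogeneous ones, this just means that the universal cover has no symmetric de Rham factor. Throughout, $G$ is the identity component of the isometry group, $c$ is the codimension of its principal orbits, $Z$ is its connected centre, and
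\[
z=\dim Z,\qquad m=k-c,\qquad
\phi(j)=\begin{cases}\lfloor j^2/4\rfloor&\text{if } j\neq4,\\ 5&\text{if } j=4.\end{cases}
\]

Section 2 contains preliminary material and describes how transvections vary in directions perpendicular to the orbits. In Section 3 we use this to construct local de Rham factors.

Section 4 contains the main result, Theorem \ref{main}. Let $M$ be any compact Riemannian manifold without local symmetric factors. Then there is a semisimple normal subgroup $G'$ of $G$ with $2\dim G'\leq m(m+1)$ such that $G'Z$ has the same orbits as $G$. Moreover, $n=k$ if $m=0$, and otherwise
\[
n\leq k+\max\{\phi(m),\ \phi(m-1)+z-1\},
\]
with a slight improvement for $m=2$ and for $(c,m)=(1,4)$. The term involving $z$ can be dropped if the Ricci curvature is positive at one point, if the Euler characteristic is non-zero, or if $M$ is homogeneous. In these cases we also bound the dimension of the whole isometry group (Corollary \ref{cor}).

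In Section 5 we classify the simply connected manifolds with $k\leq3$ and positive index of symmetry (Theorem \ref{three}). Besides the spaces in \cite{BOR} there are exactly two families, which consist of cohomogeneity one metrics on $S^3$ and on $S^2\times S^2$.

In Section 6 we show that the dimension bound in Theorem \ref{main} is optimal for all $c\geq1$ (Theorem \ref{sharp}). We also describe the locally irreducible inhomogeneous manifolds with $m\geq5$ for which the bound on $n$ in Corollary \ref{cor} is attained.

In Section 7 we show that the classification in Section 5 covers precisely the range in which the co-index alone bounds the dimension of a simply connected manifold. In every dimension $n\geq6$ we construct smooth examples with $k=4$ and real analytic examples with $k=5$. We do not know whether there are real analytic simply connected examples with $k=4$ of arbitrarily large dimension.

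\section{Preliminaries and basic facts}

Manifolds are connected and metrics are smooth. Let $M$ be compact and of positive dimension. We identify the Lie algebra $\mf g$ of $G$ with the Lie algebra of Killing fields, denote its centre by $\mf z$, and fix a $G$-invariant inner product $Q$ on $\mf g$. For $\mf b\subset\mf g$ and $q\in M$ we write $\mf b.q=\{X_q:X\in\mf b\}$. Put
\[
\mf h^q=\{X\in\mf g:X_q=0\},\quad
\mf p^q=\{X\in\mf g:(\nabla X)_q=0\},\quad
\mf p^q_s=[[\mf p^q,\mf p^q],\mf p^q].
\]
We have $[\mf h^q,\mf p^q]\subset\mf p^q$ and $[\mf p^q,\mf p^q]\subset\mf h^q$. So $\mf l^q=\mf h^q\oplus\mf p^q$ is a subalgebra with an involution $\sigma$, equal to $1$ on $\mf h^q$ and to $-1$ on $\mf p^q$. Vectors in $\nu_q=(\mf g.q)^\perp$ are called horizontal.

Killing fields $X,Y,Y'$ satisfy $\nabla_v(\nabla X)=R(v,X)$ and the Koszul formula
\begin{equation}\label{koszul}
2\la\nabla_YX,Y'\ra=\la X,[Y,Y']\ra-\la[X,Y],Y'\ra+\la Y,[X,Y']\ra .
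\end{equation}
If $P$ is defined by $\la Y,Y'\ra_q=Q(PY,Y')$, this reads
\begin{equation}\label{operator}
2\la\nabla_YX,Y'\ra_q=Q\bigl((\ad_{PX}-P\ad_X-\ad_XP)Y,Y'\bigr).
\end{equation}
For $X\in\mf p^q$ we have (cf.\ \cite{ORT,BOR})
\begin{gather}
\la[X,Y],Y'\ra_q-\la Y,[X,Y']\ra_q=\la X,[Y,Y']\ra_q,\label{bracket}\\
R(Y_q,X_q)X_q=-[X,[X,Y]]_q.\label{jacobi}
\end{gather}
The second identity is the Jacobi equation, because the integral curve of $X$ through $q$ is a geodesic along which $\nabla X=0$. Finally, if $\xi\in T_qM$ is perpendicular to $[Y,Y']_q$, the Killing equation gives
\begin{equation}\label{shape}
\xi\la Y,Y'\ra=2\la\nabla_\xi Y,Y'\ra=-2\la\nabla_{Y'}Y,\xi\ra .
\end{equation}

We call $q$ \emph{regular} if it lies on a principal orbit and the dimensions of $\mf p^x$, $\mf p_s^x$ and $\mf z\cap\mf l^x$ are constant for $x$ near $q$. The regular points form an open, dense and $G$-invariant set, on which these spaces depend smoothly on $x$. At a principal point $\mf h^x$ acts trivially on $\nu_x$, so $\mf h^x$ is constant along horizontal geodesics of principal points. An ideal of $\mf g$ contained in such an $\mf h^x$ vanishes on all principal orbits and is therefore zero.

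When a regular point $q$ is fixed we omit the superscript $q$. We then denote by $V$ the $Q$-orthogonal complement of $\mf l$ in $\mf g$, and by $\rho:\mf l\to\so(V)$ the adjoint action. We have
\begin{equation}\label{dimV}
\dim V=n-c-\dim\mf p\leq m .
\end{equation}
Since $\dim\mf p^x$ is upper semicontinuous, it is minimal on an open set. So equality holds in \eqref{dimV} at some regular point.

\begin{lem}\label{horizontal}
If $q$ is regular, $X\in\mf p^q$ and $\xi\in\nu_q$, then $R(\xi,X_q)X_q=0$. Moreover, $\mf p^x_s$ is constant along every horizontal geodesic consisting of regular points.
\end{lem}

\begin{proof}
Let $\gamma$ be the geodesic with $\dot\gamma(0)=\xi$. Let $X_t\in\mf p^{\gamma(t)}$ be a smooth curve in $\mf g$ with $X_0=X$ and derivative $\dot X$ at $0$. Differentiating $(\nabla X_t)_{\gamma(t)}=0$ gives $R(\xi,X_q)+(\nabla\dot X)_q=0$, and hence
\[
R(\xi,X_q)X_q=-[X,\dot X]_q\in\mf g.q .
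\]
By \eqref{jacobi} the self-adjoint operator $R(\cdot,X_q)X_q$ preserves $\mf g.q$, and so it preserves $\nu_q$. Thus both sides vanish. This proves the first assertion and shows that $[X,\dot X]\in\mf h$.

For a second such curve $X'_t$, polarization gives $[X,\dot X']+[X',\dot X]\in\mf h$. Differentiating $[X_t,X_t']\in\mf h$ gives $[X,\dot X']-[X',\dot X]\in\mf h$. Therefore $[\mf p,\dot X]\subset\mf h$. Since $[\mf p,\mf h]\subset\mf p$ and $[\mf p,V]\subset V$, the components of $\dot X$ in $\mf h$ and in $V$ commute with $\mf p$. It follows that the derivative of any triple bracket $[[X_t,X'_t],X''_t]$ lies in $\mf p_s$. This holds at every regular point of $\gamma$, so $\mf p_s^{\gamma(t)}$ is constant.
\end{proof}

Our examples will have the following form on an open dense set. Let $(B,g_B)$ be a Riemannian manifold. Let $g_b$, $b\in B$, be a smooth family of metrics on a manifold $F$, all invariant under a transitive Lie group $K$. Fix $o\in F$, and let $N_b\subset T_oF$ be the common kernel of the bilinear forms $\partial_\xi g_b$, $\xi\in T_bB$.

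\begin{lem}\label{family}
Equip $B\times F$ with the metric $g_B+g_b$.
\begin{enumerate}[\upshape(a)]
\item A local Killing field which is everywhere tangent to the fibres $\{b\}\times F$ is a transvection at $(b,o)$ if and only if it restricts to a transvection of $(F,g_b)$ at $o$ with value in $N_b$.
\item If $B$ has no non-zero local Killing fields, then all local Killing fields of $B\times F$ are tangent to the fibres.
\item Assume that all local Killing fields are tangent to the fibres and that there is a local symmetric factor. Then there is $0\neq v\in T_oF$ such that, for all $b$ in some non-empty open set, $v\in N_b$ and $R(\cdot,v)v$ vanishes on $N_b^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
The slices $B\times\{y\}$ are totally geodesic. The fibres have shape operators $-A_\xi$, where $A_\xi=\frac12g_b^{-1}\partial_\xi g_b$. This gives (a). Part (b) holds because the projection of a Killing field to a totally geodesic submanifold is a Killing field.

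In (c), using $K$, we may assume that the open set which splits off a factor $S$ meets $B\times\{o\}$. The parallel distribution $TS$ is spanned by values of local transvections, so $TS\subset N_b$ at $(b,o)$. A section $v$ of $TS$ along $B\times\{o\}$ satisfies $\nabla_\xi v=\partial_\xi v+A_\xi v=\partial_\xi v$. Hence $TS$ is a locally constant subspace of $T_oF$, and any non-zero vector in it has the required properties.
\end{proof}

\begin{rem}\label{generic}
By \cite[Theorem 3.1]{BCS}, in each dimension at least two there is a polynomial in derivatives of the curvature whose non-vanishing at a point excludes non-zero local Killing fields near that point. Moreover, it can be made non-zero at a given point by an arbitrarily small perturbation supported nearby. So let $B$ be a connected open subset of a sphere $S^c$, $c\geq2$, and let $\beta$ be a positive semidefinite symmetric tensor on $B$. By Baire's theorem there is a metric $g_0$ on $S^c$ such that $(B,g_0+\beta)$ has no non-zero local Killing fields. If $\beta$ is analytic, then $g_0$ can be chosen analytic. Indeed, the analytic metrics are dense, and for them non-vanishing at one point of $B$ suffices.
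\end{rem}

\section{Parallel distributions arising from transvections}

In this section $M$ is compact without local symmetric factors, and $q$ is a regular point.

\begin{lem}\label{centre}
If $\mf z\subset\mf l$, then every $C\in\mf z$ has constant length near $q$, and $\mf z\cap\mf p=0$.
\end{lem}

\begin{proof}
For $x$ near $q$ we have $C=A+X$ with $A\in\mf h^x$ and $X\in\mf p^x$. So $(\nabla C)_x=(\nabla A)_x$ vanishes on $\nu_x$. By \eqref{shape} the functions $\la C,Y\ra$, $Y\in\mf g$, are constant along horizontal geodesics near $q$. Since $C$ is $G$-invariant, the first assertion follows.

Moreover, \eqref{koszul} shows that $C\in\mf p^x$ if and only if $\la C,[\mf g,\mf g]\ra_x=0$. This condition is preserved along horizontal geodesics and by $G$. Hence any $C\in\mf z\cap\mf p$ is parallel near $q$. If it were non-zero, a neighbourhood of $q$ would split off an interval.
\end{proof}

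The use of a fixed point set in the next proof comes from \cite[Theorem 3.7]{BOR}. Lemma \ref{horizontal} takes the place of homogeneity.

\begin{lem}\label{split}
Let $\mf a=\mf k\oplus\mf q$, with $\mf k\subset\mf h$ and $\mf q\subset\mf p$, be a $\sigma$-invariant semisimple ideal of $\mf l$, and put $W=[\mf a,V]$. Assume that either $W=0$, or else that $W$ is absolutely irreducible under $\mf a$, irreducible under $\mf k$, and $[\mf q,W]\neq0$. Then $\mf b=\mf a\oplus W$ is an ideal of $\mf g$, and the distribution $x\mapsto\mf b.x$ is parallel near $q$.
\end{lem}

\begin{proof}
The $Q$-orthogonal complement of $\mf b=[\mf a,\mf g]$ is the centralizer $\mf c$ of $\mf a$. It acts on $W$ by skew-symmetric maps commuting with $\mf a$, hence trivially. So $\mf b$ and $\mf c$ are ideals.

The ideal $[\mf q,\mf q]\oplus\mf q$ of $\mf a$ is semisimple, so $\mf q=[[\mf q,\mf q],\mf q]$. Thus $\mf q\subset\mf p_s$, and $\mf k$ fixes no non-zero vector in $\mf q\oplus W$. Let $\Sigma$ be the exponential image of a small ball in $\nu_q$. By Lemma \ref{horizontal} we have $\mf h^x=\mf h$ and $\mf q\subset\mf p^x$ on $\Sigma$, and also on short horizontal geodesics starting from $\Sigma$. For $x\in\Sigma$ the algebra $\mf k=\mf b\cap\mf h^x$ acts trivially on $\mf c.x+\nu_x$ and without fixed vectors on $\mf b.x\cong\mf q\oplus W$. Therefore
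\[
(\mf b.x)^\perp=\mf c.x+\nu_x
\]
is the fixed space of $\mf b\cap\mf h^x$. By equivariance the same is true on the neighbourhood $G\cdot\Sigma$ of $q$. The zero set of $\mf b\cap\mf h^x$ is totally geodesic. At its points $y\in G\cdot\Sigma$ we have $\mf b\cap\mf h^y=\mf b\cap\mf h^x$, since the dimensions agree. So it is an integral manifold of the distribution $y\mapsto(\mf b.y)^\perp$, which is therefore autoparallel.

Two complementary orthogonal autoparallel distributions are parallel. By \eqref{shape} it thus remains to show that the form $\beta(Y,Y')=\xi\la Y,Y'\ra$ vanishes on $\mf b$ for $x\in\Sigma$ and $\xi\in(\mf b.x)^\perp$. This is clear for $\xi\in\mf c.x$, because $[\mf c,\mf b]=0$. Let $\xi\in\nu_x$. Then $\beta$ is $\ad(\mf k)$-invariant. Its kernel contains $\mf k$ and, by \eqref{shape}, also $\mf q$. This settles the case $W=0$. Otherwise $\beta=\tau Q$ on $W$ for some $\tau\in\R$. For $X\in\mf q$ and $Y,Y'\in W$, the identity \eqref{bracket} holds along the geodesic with initial velocity $\xi$. Its derivative is
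\[
2\tau\,Q([X,Y],Y')=\beta(X,[Y,Y'])=0 .
\]
Since $[\mf q,W]\neq0$, we get $\tau=0$.
\end{proof}

The kernel $\mf n$ of $\rho$ is an ideal of $\mf g$. Hence $\mf n=\mf n_s\oplus(\mf z\cap\mf l)$, where $\mf n_s=[\mf n,\mf n]$ is semisimple.

\begin{cor}\label{kernel}
We have $\mf n_s\cap\sigma\mf n_s=0$, $\mf n\cap\mf h=0$ and $\mf n\cap\mf p=\mf z\cap\mf p$.
\end{cor}

\begin{proof}
Apply Lemma \ref{split} to $\mf a=\mf n_s\cap\sigma\mf n_s$, with $W=0$. The $\mf a$-orbit through $q$ is locally a factor of $M$. It is locally symmetric, since its tangent space is spanned by transvections. So it is a point, and the ideal $\mf a\subset\mf h$ of $\mf g$ is zero. As $\sigma$ preserves $[\mf l,\mf l]$ and the centre of $\mf l$, it follows that $\mf n\cap\sigma\mf n\subset\mf z$. This intersection contains $\mf n\cap\mf h$ and $\mf n\cap\mf p$, and $\mf z\cap\mf h=0$.
\end{proof}

We call an irreducible subalgebra of $\so(d)$ \emph{large} if it is $\so(d)$ with $d\geq3$, $\mf g_2$ with $d=7$, or $\mf{spin}(7)$ with $d=8$. In each case $\R^d$ is absolutely irreducible, and the trace-free symmetric bilinear forms make up an irreducible module of dimension greater than $d$. The next lemma extends \cite[Lemma 5.4]{BOR}.

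\begin{lem}\label{group}
There is no semisimple ideal $\mf f$ of $\mf l$ such that $\mf f\cap\sigma\mf f=0$, $\rho(\sigma\mf f)=0$, and $\mf f$ acts on $W=[\mf f,V]$ as a large subalgebra.
\end{lem}

\begin{proof}
Suppose that $\mf f$ is such an ideal. Lemma \ref{split} applies to $\mf a=\mf f\oplus\sigma\mf f$, so the $\mf b$-orbit through $q$ is locally a factor of $M$. We have a sum of ideals $\mf b=\mf b_1\oplus\sigma\mf f$ with $\mf b_1=\mf f\oplus W$, and evaluation at $q$ is an isomorphism $\mf b_1\to\mf b.q$. Define on $\mf b_1$
\[
T(Y,Y',Y'')=\la[Y,Y'],Y''\ra_q+\la Y',[Y,Y'']\ra_q .
\]
Let $U\in\mf f$. Since $U+\sigma U\in\mf h$, we have $T(U,\cdot,\cdot)=0$. The transvection $U-\sigma U$ has value $2U_q$, so \eqref{bracket} becomes $\la[U,Y],Y'\ra_q=\la U,[Y,Y']\ra_q$. This means $T(\cdot,U,\cdot)=0$. Hence $T$ is given by an $\mf f$-equivariant map $W\to S^2W^*$, which must vanish. The orbit is therefore locally isometric to a Lie group with a bi-invariant metric. So it is a local symmetric factor, a contradiction.
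\end{proof}

\section{Structure results for arbitrary cohomogeneity}

We begin with an elementary fact on representations.

\begin{lem}\label{rep}
An irreducible subalgebra $\mf f\subset\so(d)$, $d\geq2$, with $\dim\mf f\geq\lfloor d^2/4\rfloor$ is either large or conjugate to $\mf u(d/2)$.
\end{lem}

\begin{proof}
If $\R^d$ is not absolutely irreducible, then $\mf f$ lies in a conjugate of $\mf u(d/2)$, which has dimension $d^2/4$. Otherwise $\mf f$ is semisimple.

If $\mf f$ is not simple, the complexified representation is a tensor product of two orthogonal or two symplectic representations, of dimensions $2\leq d_1\leq d_2$. Then $(d_1,d_2)\neq(2,3)$ and $\dim\mf f\leq\binom{d_1+1}2+\binom{d_2+1}2$. This is less than $\lfloor d^2/4\rfloor$ unless $d_1=d_2=2$, which gives $\so(4)$.

If $\mf f$ is simple, we look for the irreducible representations of real type with $d^2\leq4\dim\mf f+1$, using Weyl's dimension formula. For $\mf{su}(l)$ we need $d<2l$, which leaves $\mf{su}(2)=\so(3)$ and $\mf{su}(4)=\so(6)$. For $\mf{sp}(l)$, $l\geq3$, the smallest dimension $2l^2-l-1$ is too big. For $\so(l)$ with $l=5$ or $l\geq7$ we get the vector representation, the spin representation for $l=7$, and the half-spin representations for $l=8$, whose image is $\so(8)$. For the exceptional algebras the smallest dimensions are $7,26,27,56,248$, and only $\mf g_2\subset\so(7)$ remains.
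\end{proof}

\begin{prop}\label{estimate}
Let $M$ be compact without local symmetric factors. At a regular point $q$ put $\mu=\dim[\mf l,V]$, $a=\dim\rho(\mf p)$ and $a'=a+\dim\rho(\mf h)$.
\begin{enumerate}[\upshape(a)]
\item We have $a\leq\phi(\mu)$. Moreover, $a'\leq\mu^2/2$ if $\mu\neq4$, and $a'\leq9$ if $\mu=4$.
\item If $\mu=4$ and $a=5$, then a neighbourhood of $q$ splits off a factor of dimension $9$.
\item If $\mu\geq5$ and $a=\phi(\mu)$, then $[\mf l,V]$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\mu>0$. Decompose $[\mf l,V]$ into irreducible representations $(\rho_j,V_j)$ of dimensions $d=d_1\geq d_2\geq\dots\geq2$, and put $e=\mu-d$. Define $a_j$ and $a_j'$ using $\rho_j$ in place of $\rho$. Then $a\leq\sum a_j$ and $a'\leq\sum a'_j$, and both $a_j$ and $a_j'/2$ are at most $\dim\rho_j(\mf l)\leq\binom{d_j}2$.

Assume first that $e\geq d-2$. Then
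\[
\frac{\mu^2}4-\sum_j\binom{d_j}2=\frac{\mu(e-d+2)}4+\frac12\sum_jd_j(d-d_j)
\]
is non-negative, and it is at least $1$ if $\mu\geq5$. So (a) holds, and the situations in (b) and (c) do not arise.

Now assume that $e\leq d-3$. The number
\[
\frac{\mu^2}4-\frac{d^2}4-\binom e2=\frac{e(2d-e+2)}4
\]
is non-negative, and it is at least $1$ if $e>0$. So all assertions follow if
\begin{equation}\label{top}
a_1\leq d^2/4\quad\text{and}\quad a'_1\leq d^2/2 .
\end{equation}
By Lemma \ref{rep} this holds unless $\rho_1(\mf l)$ is large. In that case let $\mf f\cong\rho_1(\mf l)$ be the semisimple ideal of $\mf l$ complementary to $\ker\rho_1$, and write $\mf a=\mf f+\sigma\mf f=\mf k\oplus\mf q$ as in Lemma \ref{split}. The centralizer of $\mf a$ in $\mf l$ is $\sigma$-invariant and lies in $\ker\rho_1$. Hence $\rho_1(\mf p)=\rho_1(\mf q)$ and $\rho_1(\mf h)=\rho_1(\mf k)$. A large subalgebra of $\so(d)$ has no non-trivial real representation of dimension at most $d-3$, so $[\mf a,V]=V_1$.

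If $\sigma\mf f=\mf f$, then $a_1'=\dim\mf f<d^2/2$. The restricted root decomposition of the symmetric pair $(\mf f,\mf k)$ gives $\dim\mf q-\dim\mf k\leq\rk\mf f$ (see \cite{Hel}), so
\begin{equation}\label{rank}
a_1=\dim\mf q\leq\tfrac12(\dim\mf f+\rk\mf f)\leq d^2/4 .
\end{equation}
Thus \eqref{top} holds. If $\mf f\cap\sigma\mf f=0$, then $\rho(\sigma\mf f)=0$, which contradicts Lemma \ref{group}.

In the remaining case $\mf f$ is not simple. So $d=4$ and $e=0$, and $\mf a$ consists of three copies of $\so(3)$, two of which are interchanged by $\sigma$. Then $a\leq\dim\mf q\leq5$ and $a'\leq\dim\mf a=9$. Since $\rho_1(\mf k)$ contains a simple ideal of $\so(4)$, it acts irreducibly on $V_1$. So Lemma \ref{split} gives a local factor of dimension $\dim\mf q+4$, and (b) follows.
\end{proof}

We now come to the main result.

\begin{thm}\label{main}
Let $M$ be an $n$-dimensional compact Riemannian manifold without local symmetric factors. Let $k$ be its co-index of symmetry, $c$ its cohomogeneity, and $z$ the dimension of the connected centre $Z$ of $G$. Then $k\geq2$, $m=k-c\geq0$, and the following statements hold.
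\begin{enumerate}[\upshape(i)]
\item There is a connected semisimple normal subgroup $G'$ of $G$ such that $G'Z$ has the same orbits as $G$ and $2\dim G'\leq m(m+1)$. For $m\geq2$, equality holds precisely when $G'$ is covered by $\Spin(m+1)$.
\item We have $n\leq k+\Phi(c,m,z)$, where
\[
\Phi(c,m,z)=\begin{cases}
0&\text{if } m=0,\\
z-1&\text{if } m=1,\\
\max\{1,z-2\}&\text{if } m=2,\\
\max\{4,z+1\}&\text{if } (c,m)=(1,4),\\
\max\{\phi(m),\ \phi(m-1)+z-1\}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Choose a regular point with $\dim\mf p=n-k$. Then $\dim V=m$, and so $m\geq0$.

(i) Write $\mf g=\mf g'\oplus\mf n_s\oplus\mf z$ with $\mf g'$ a semisimple ideal, and let $G'$ be the corresponding subgroup. By Corollary \ref{kernel} the semisimple ideal $\sigma\mf n_s$ of $\mf l$ commutes with $\mf n_s$, so it lies in $\mf g'$. Since $Y+\sigma Y\in\mf h$ for $Y\in\mf n_s$, we get $\mf g=\mf g'+\mf z+\mf h$. Every isotropy algebra contains a conjugate of $\mf h$, so $G'Z$ is transitive on every $G$-orbit. Moreover,
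\[
\dim\mf g'\leq\dim(\mf g/\mf n)=m+\dim\rho(\mf l)\leq m(m+1)/2 .
\]
For the case of equality we argue as in \cite[Lemma 3.3]{BOR}. The local quotient of $G$ by the subgroup with Lie algebra $\mf l$ has dimension $m$, and $\mf g'$ acts on it effectively by Killing fields of the metric induced by $Q$. If $2\dim\mf g'=m(m+1)$, this metric has constant curvature. As $\mf g'$ is compact and semisimple, $\mf g'\cong\so(m+1)$.

(ii) By Corollary \ref{kernel} we have $n-k=a+\dim(\mf z\cap\mf p)$. If $\mf z\subset\mf l$, then Lemma \ref{centre} and Proposition \ref{estimate} give $n-k=a\leq\phi(m)$. If $\mf z\not\subset\mf l$, then $\dim(\mf z\cap\mf p)\leq z-1$, and the projection of $\mf z$ to $V$ is a non-zero trivial submodule. Hence $\mu\leq m-1$ and $n-k\leq\phi(m-1)+z-1$.

If $(c,m)=(1,4)$ and $a=5$, then $\mu=4$, $\mf z\subset\mf l$ and $n=10$. By Proposition \ref{estimate}(b) there would be a one-dimensional local factor. So $a\leq4$, which gives the stated bound.

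Next, suppose that $\dim V\leq2$ and $\rho=0$. By Corollary \ref{kernel} we have $\mf h=0$ and $\mf p\subset\mf z$. Thus $\mf z$ has codimension at most $2$, so $\mf g$ is abelian and $\dim\mf p=z-\dim V$. This covers $m=1$, and also $m=2$ with $\mf z\not\subset\mf l$. It completes the proof of (ii).

Finally, if $k\leq1$, then $\mf g$ is abelian, and either $c=0$ or $n=c=1$. In both cases $M$ is flat, which is excluded.
\end{proof}

\begin{cor}\label{cor}
In Theorem \ref{main}, assume that one of the following conditions holds: $z\leq1$; the Ricci tensor is positive definite at some point; $\chi(M)\neq0$; $M$ is homogeneous. Then
\[
n\leq k+\phi(m)\qquad\text{and}\qquad
\dim G\leq\begin{cases}m(m+2)/2&\text{if } m\neq4,\\13&\text{if } m=4.\end{cases}
\]
In particular, if $n>k+\phi(k-1)$, then $M$ is homogeneous.
\end{cor}

\begin{proof}
We first find a regular point with $\mf z\cap\mf p=0$. If $z\leq1$, every regular point has this property by Lemma \ref{centre}. By \eqref{jacobi} and Lemma \ref{horizontal}, a central transvection at a regular point has zero Jacobi operator there. This settles the second case. If $\chi(M)\neq0$, the torus $Z$ has a fixed point $x$. Then $\mf z\cap\mf p^x=0$, and this is an open condition on $x$. If $M$ is homogeneous, a central transvection is parallel everywhere and hence zero.

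At such a point Corollary \ref{kernel} gives $n-k\leq\dim\mf p=a$ and $\dim\mf g=\dim V+a'$. Now apply Proposition \ref{estimate} and \eqref{dimV}.
\end{proof}

If $M$ is homogeneous and simply connected, then $G'$ itself is transitive by \cite[Remark 3.9]{BOR}, and we recover the bound of \cite[Theorem 5.3]{BOR}. The assertion there on the isotropy group also follows, since $k+\phi(k)<k(k+1)/2$ for $k\geq3$.

\begin{rem}
For smooth metrics it is not enough to exclude global symmetric factors. Let $B=S^2$ carry a metric without local Killing fields, and put $F=(S^2)^r$. Let $g_b$ be $e^{f_j(b)}$ times the round metric on the $j$-th factor, where $f_1,\dots,f_r$ are non-zero functions with disjoint supports. By Lemma \ref{family}, $B\times F$ has $k=4$, $c=2$ and $z=0$, while $n=2r+2$. Since $\bigcap_bN_b=0$, the proof of Lemma \ref{family}(c) shows that there is no symmetric de Rham factor.
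\end{rem}

\section{Classification for co-index of symmetry at most 3}

If the index of symmetry is zero, then $n=k$. So we only consider the case $k<n$.

\begin{thm}\label{three}
Let $M$ be a compact, simply connected Riemannian manifold without local symmetric factors. Then $k\leq3$ and $k<n$ if and only if one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $M$ is one of the homogeneous spaces in {\upshape\cite[Theorems 6.7 and 7.1]{BOR}}. Here $M=\Spin(3)$ and $k=2$, or $M=\SO(4)/\SO(2)$ and $k=3$.
\item $M=S^3$ with the standard action of $G=T^2$, and on the principal part the metric is $dt^2+g_t$ with $\det\dot g_t=0$ for all $t$. Here $k=2$.
\item $M=S^2\times S^2$ with the diagonal action of $G=\SO(3)$. Along a horizontal geodesic, the Gram matrix of the Killing fields in some $Q$-orthonormal basis of $\so(3)$ is
\[
\begin{pmatrix}\lambda&0\\0&S_t\end{pmatrix},
\]
where $\lambda$ is constant and $S_t$ is a $2\times2$ matrix with $\tr S_t=\lambda$. Here $k=3$.
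\end{enumerate}
Both {\upshape(ii)} and {\upshape(iii)} occur for real analytic metrics.
\end{thm}

We use two known facts about effective actions on compact simply connected manifolds. In cohomogeneity one the orbit space is an interval, its ends correspond to singular orbits $G/K_\pm$, and the spheres $K_\pm/H$ generate the fundamental group of the principal orbit $G/H$ (see \cite{Hoe}). For a torus of dimension at least two acting with cohomogeneity two, the orbit space is a disc whose interior consists of principal orbits. The isotropy groups on the boundary are circles or $2$-tori, and they generate the torus \cite{KMP}. In particular some isotropy group is a $2$-torus, since otherwise they would all be the same circle.

\begin{proof}
Assume $k\leq3$ and $k<n$. If $M$ is homogeneous, then it is irreducible, because each de Rham factor has co-index at least $2$. So (i) holds by \cite{BOR}. From now on let $c\geq1$, so that $m\leq2$.

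\emph{Case (a): $\mf g$ is abelian.} Then $z=(n-k)+m$, and $m\geq1$ by Theorem \ref{main}. So $z\geq2$ and $c\leq2$. If $c=2$, then $m=1$. At a point $x$ with two-dimensional isotropy we get $\dim\mf p^x\leq z-2<n-k$, which is impossible. So $c=1$. The two circles $K_\pm$ generate $\pi_1(G)$. Therefore $z=2$, the action is the standard one on $S^3$, and $k=2$. By Lemma \ref{family}(a) the transvections on the principal part form the kernel of $\dot g_t$. This gives (ii).

\emph{Case (b): $\mf g$ is not abelian.} The proof of Theorem \ref{main} shows that $\rho\neq0$ at every regular point. So $\dim V=2$, $c=1$, $k=3$, $\rho(\mf l)=\so(2)$ and $\mf z\subset\mf l$. By Lemma \ref{centre} and Corollary \ref{kernel}, $\rho$ is injective on $\mf p$ and on $\mf h$. Hence $n=4$ and $\dim\mf g\leq4$. Central Killing fields have constant length by Lemma \ref{centre}, and they have zeros since $\chi(M)\geq2$. Thus $\mf g=\so(3)$. We scale $Q$ so that the bracket is a cross product.

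Let $\gamma$ be a unit speed minimizing geodesic between the singular orbits, and let $P_t$ be the operator $P$ at $\gamma(t)$. In $\so(3)$ we have $P\ad_X+\ad_XP=\ad_{(\tr P)X-PX}$. So, by \eqref{operator}, a transvection at an interior point $\gamma(t)$ is an eigenvector of $P_t$ with eigenvalue $\lambda=\frac12\tr P_t$. This eigenvalue is simple, because $P_t$ is positive definite. Hence there is a smooth curve $X_t$ of $Q$-unit transvections, and $\dot P_tX_t=0$ by \eqref{shape}. Differentiating $P_tX_t=\lambda X_t$ gives $(P_t-\lambda)\dot X_t=\dot\lambda X_t$. Pairing with $X_t$ yields $\dot\lambda=0$, and then $\dot X_t=0$. So the Gram matrix has the stated form, with $e_1=X_t$.

It remains to identify the action. The kernel of $P_0$ is a line orthogonal to $e_1$. Choose a $Q$-orthonormal basis $e_1,e_2,e_3$ with $e_3$ in this line and $[e_1,e_2]=e_3$. The flow of $e_3$ rotates the tangent plane of the singular orbit at $\gamma(0)$ with speed $1$, and the normal plane with some speed $w>0$. The function
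\[
u=|e_1|^2-|e_2|^2+2\sqrt{-1}\,\la e_1,e_2\ra
\]
on $M$ satisfies $e_3(u)=-2\sqrt{-1}\,u$. Along $\gamma$ we have $u=|e_3|^2=w^2t^2+O(t^3)$. So the quadratic term of $u\circ\exp$ on the normal plane is non-zero and has weight $-2$. The weights on quadratic forms are $0$ and $\pm2w$, hence $w=1$.

Consequently the flow of $e_3$ has period $2\pi$. So $G=\SO(3)$, and the circle generated by $e_3$ acts freely on the unit normal circle. The same holds at the other singular orbit. Thus both loops $K_\pm/H$ lift to loops in $G$. As they generate $\pi_1(G/H)$, the finite group $H$ is trivial and $K_\pm$ are circles. Since $H$ is trivial and $G$ is connected, these circles can be conjugated independently without changing the $G$-manifold. We obtain the group diagram of the diagonal action on $S^2\times S^2$, and (iii) holds.

Conversely, the metrics in (ii) and (iii) have positive index of symmetry by \eqref{operator}, Lemma \ref{family}(a) and semicontinuity. Their existence is shown in the following examples.
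\end{proof}

\begin{exa}
For $w\in\mathbb C^r$ put $\theta_j=\arg w_j$ and $\omega_j=|w_j|^2d\theta_j=\operatorname{Im}(\bar w_j\,dw_j)$. To a function $\Gamma$ with values in symmetric $r\times r$ matrices we associate the tensor
\begin{equation}\label{torusmetric}
\begin{split}
g_\Gamma&=\sum_j\frac{\Gamma_{jj}}{|w_j|^2}\,|dw_j|^2+\sum_{j\neq l}\frac{\Gamma_{jl}}{|w_j|^2|w_l|^2}\,\omega_j\omega_l\\
&=\sum_j\frac{\Gamma_{jj}}{|w_j|^2}\,(d|w_j|)^2+\sum_{j,l}\Gamma_{jl}\,d\theta_jd\theta_l .
\end{split}
\end{equation}
On $S^3\subset\mathbb C^2$ let $y=|w_1|^2-|w_2|^2$, $\alpha(s)=(1-s,1+s)^T$ and
\[
\Gamma(y)=\diag(0,\tfrac43)-\int_{-1}^ys\,\alpha(s)\alpha(s)^T\,ds .
\]
Then $\Gamma(1)=\diag(\frac43,0)$. The matrix $\Gamma$ increases on $[-1,0]$, decreases on $[0,1]$, and is positive definite on $(-1,1)$. The entries $\Gamma_{11}$ and $\Gamma_{22}$ have simple zeros at $-1$ and $1$, respectively. Hence $g_\Gamma$ is an analytic metric on $S^3$, and $\det\Gamma'=0$.

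A homogeneous $T^2$-invariant metric on $S^3$ is round or a Berger metric, and then $T^2$ contains a Hopf flow of constant speed. For $g_\Gamma$ no non-zero Killing field induced by $T^2$ has constant length. So $g_\Gamma$ is inhomogeneous. Being analytic and irreducible, it has no local symmetric factor, and it belongs to (ii).
\end{exa}

\begin{exa}
On the product of two unit $2$-spheres, the Gram matrix for the diagonal action is $\diag(2,2\cos^2t,2\sin^2t)$. Add $df^2$ to the metric, where $f$ is a non-constant invariant analytic function. This only changes the parameter $t$, so the index of symmetry remains positive.

If there were a local symmetric factor, the new metric would be a product of two $2$-spheres. Both would be round, since $\SO(3)$ has three-dimensional orbits. The singular orbits have area $8\pi$, so the radii would satisfy $r_1^2+r_2^2=2$, and the volume would be at most $16\pi^2$. But adding $df^2$ has increased the volume. So the new metric belongs to (iii).
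\end{exa}

\section{Examples from families of flag manifolds}

For $p_1,p_2\geq1$ consider the real flag manifold
\[
F_{p_1,p_2}=\SO(1+p_1+p_2)/\mathrm S(\mathrm O(1)\times\mathrm O(p_1)\times\mathrm O(p_2)).
\]
Its isotropy group fixes no non-zero tangent vector. We have the block decomposition $\so(1+p_1+p_2)=\mf h\oplus\mf q\oplus W_1\oplus W_2$, where $\dim\mf q=p_1p_2$ and $\dim W_j=p_j$. For $|s|<1$ let $h_s$ be the invariant metric for which $P$ has the eigenvalues $0,2,1+s,1-s$ on these four spaces. For $X\in\mf q$ the map $\ad_X$ interchanges $\mf h$ with $\mf q$ and $W_1$ with $W_2$. So $P\ad_X+\ad_XP=2\ad_X=\ad_{PX}$, and $X$ is a transvection at the base point by \eqref{operator}. The factor $2$ goes back to \cite[Section 6]{ORT}, and the parameter $s$ appears for $p_1+p_2\leq3$ in \cite{BOR}.

The exceptional value $\phi(4)=5$ comes from the following space. It fibres over the homogeneous $7$-sphere of index $3$ in \cite[Theorem A]{COR}.

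\begin{exa}\label{nine}
Let $E=\Sp(2)/\mathrm U(1)$, with $\mathrm U(1)$ in the first factor of $\Sp(1)\times\Sp(1)$. Write $\mf{sp}(2)=(\mf u(1)\oplus\mf q)\oplus\mf{sp}(1)\oplus W$, and let $P$ have the eigenvalues $0,2,1,1$. By \eqref{operator} the elements of $\mf q$ are transvections at the base point $o$. The second factor $\Sp(1)$ also acts isometrically from the right. For $X\in\mf{sp}(1)$ let $\hat X$ be the Killing field of this action with $\hat X_o=X_o$. It commutes with $\mf{sp}(2)$, and \eqref{koszul} gives
\[
2\la\nabla_Y\hat X,Y'\ra_o=Q([X,Y],Y')=-2\la\nabla_YX,Y'\ra_o\qquad(Y,Y'\in\mf{sp}(2)).
\]
So $X+\hat X$ is a transvection, and $i_{\mf s}(E)\geq5$.

Under the isotropy group $\mathrm U(1)\times\Sp(1)$, the space $T_oE$ is a sum of irreducible modules of dimensions $2$, $3$ and $4$. In particular $z=0$. By \eqref{jacobi} the Jacobi operators of non-zero vectors in the first two modules do not vanish on the third. So $E$ is irreducible. It is simply connected and has odd dimension and $b_2(E)=1$, so it is not symmetric. Corollary \ref{cor} now gives $k=4$.
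\end{exa}

\begin{rem}
The quotient $E/\{\pm1\}$ has the form $\SO(5)/\SO(2)$ and co-index $4$. This disagrees with Theorem 3.1 in the arXiv version of \cite{Reg}. The proof there infers that if the left translations of the factor $S^3$ of a leaf of symmetry preserve all leaves, then so do the right translations. This fails for $E$.
\end{rem}

\begin{thm}\label{sharp}
Let $c\geq1$, $m\geq1$ and $z\geq0$, with $z\geq1$ if $m=1$. There is a compact real analytic Riemannian manifold without local symmetric factors which has cohomogeneity $c$, co-index $c+m$, $\dim Z\leq z$, and index of symmetry $\Phi(c,m,z)$.
\end{thm}

\begin{proof}
On a torus $T^r$, $r\geq1$, consider the flat metrics $\Id+\int_{-1}^s\alpha\alpha^T$, where $\alpha(s)=(1,s,\dots,s^{r-1})^T$. Let $F$ be a non-empty product of such tori and at most one flag manifold $(F_{p_1,p_2},h_s)$. Denote the product metrics by $g_s$, $|s|<1$. We equip $M=B\times F$ with the metric $g_B+g_{f(b)}$, where $B$ and $f$ are chosen as follows.

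For $c\geq2$ let $B=S^c$ carry an analytic metric without local Killing fields (Remark \ref{generic}), and let $f:B\to(-1,1)$ be non-constant and analytic. For $c=1$ let $B=\R/2\pi\mathbb Z$, $g_B=\varepsilon^2dt^2$ and $f=\frac12\sin^3t$. With $A=\frac12g_f^{-1}\partial_tg_f$, the scalar curvature of $M$ is then
\[
\operatorname{scal}(g_{f(t)})-\varepsilon^{-2}\bigl(2\tr\dot A+(\tr A)^2+\tr A^2\bigr).
\]
The expression in brackets vanishes at $t=0$ and has positive integral. So for suitable $\varepsilon$ the scalar curvature is a non-constant analytic function of $t$.

In both cases all local Killing fields are tangent to the fibres, so the cohomogeneity is $c$. A central Killing field is fixed by the isotropy group of the flag manifold. It is therefore given by a function from $B$ to the Lie algebra of the tori, and the Killing equation forces this function to be constant. So $\dim Z$ is at most the total dimension of the tori.

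Where $df\neq0$, the space $N_b$ is the sum of $\mf q.o$ and the hyperplanes $\alpha(f(b))^\perp$ in the torus factors. By Lemma \ref{family}(a) and semicontinuity, each torus $T^r$ contributes $r-1$ to the index of symmetry and $1$ to $k-c$. The flag manifold contributes $p_1p_2$ and $p_1+p_2$, respectively.

Suppose that $v$ is as in Lemma \ref{family}(c), with component $X\in\mf q$. By \eqref{jacobi} we have $\ad_X^2=0$ on $W_1\oplus W_2$, so $X=0$. The other components of $v$ are orthogonal to $\alpha(s)$ for all $s$ in an interval, so they vanish as well. Hence there is no local symmetric factor.

For $m=1$ take $F=T^z$. For $m=2$ take $F_{1,1}$, or $T^1\times T^{z-1}$ if $z\geq4$. For $m\geq3$ take $|p_1-p_2|\leq1$, and either $F=F_{p_1,p_2}$ with $p_1+p_2=m$, or $F=F_{p_1,p_2}\times T^z$ with $p_1+p_2=m-1$ and $z\geq1$. This gives all required values except those involving $\phi(4)=5$. These are attained by $E\times B$ for $m=4$ and $c\geq2$, and by the product of $E$ with the example having $F=T^z$ for $m=5$.
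\end{proof}

In the following situation there are no other extremal metrics.

\begin{thm}\label{rigid}
In Corollary \ref{cor}, let $c\geq1$, $m\geq5$ and $n=k+\phi(m)$, and assume that no open subset of $M$ is a non-trivial Riemannian product. Then $\mf g\cong\so(m+1)$. Moreover, near each regular point $M$ is locally homothetic to $(B\times F_{p_1,p_2},g_B+h_{f})$ for some $(B,g_B)$ and some $f:B\to(-1,1)$, where $p_1=\lfloor m/2\rfloor$ and $p_2=m-p_1$.
\end{thm}

\begin{proof}
The regular points with $\mf z\cap\mf p=0$ form a non-empty open set. At each of them $a=\phi(m)$ and $\mu=\dim V=m$. By Proposition \ref{estimate}(c) and Lemma \ref{rep}, either $\rho(\mf l)$ is large or $\rho(\mf p)=\mf u(m/2)$.

Suppose that $\rho(\mf l)$ is large. In the proof of Proposition \ref{estimate} we then have $\sigma\mf f=\mf f$, and \eqref{rank} excludes $\mf g_2$ and $\mf{spin}(7)$. The centralizer $\mf n$ of $\mf f$ in $\mf l$ is $\sigma$-invariant, so it vanishes by Corollary \ref{kernel}. As in Theorem \ref{main}(i), $(\mf g,\mf l)$ is the standard pair $(\so(m+1),\so(m))$. The first inequality in \eqref{rank} is an equality, so $\sigma$ corresponds to the split real form. Thus, up to conjugation, $\mf h=\so(p_1)\oplus\so(p_2)$ and $\mf p=\mf q$.

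Since $\mf h$ fixes no non-zero vector tangent to the orbit, its zero set $B$ is an integral manifold of $\nu$. So the metric is locally of the form $g_B+g_b$, and $\mf p=\mf q$ along $B$ by Lemma \ref{horizontal}. The modules $\mf q,W_1,W_2$ are irreducible and inequivalent, so $P$ acts on them by scalars $\lambda,\lambda_1,\lambda_2$. Now \eqref{operator} gives $\lambda=\lambda_1+\lambda_2$, and \eqref{shape} shows that $\lambda$ is constant. This is the asserted form.

If $\rho(\mf p)=\mf u(m/2)$, then $\rho(\mf h)\supset\mf{su}(m/2)$. So $\dim\mf h$ is greater than in the first case, and the same alternative holds at all points under consideration. In the first case $\mf z=0$, so these are all the regular points, and we are done.

In the second case $\mf h$ acts irreducibly on $V$, and $\rho(\mf p_s)\neq0$. The last step in the proof of Lemma \ref{split}, with $\mf g$, $V$ and $\mf p_s$ in place of $\mf b$, $W$ and $\mf q$, shows that the $G$-orbits are totally geodesic. Here we use that all of $\mf l$ lies in the kernel of $\beta$ by \eqref{shape}. For horizontal vector fields $\xi,\eta$, the component of $[\xi,\eta]_q$ along the orbit is fixed by $\mf h$, and so it lies in $\mf p.q$. But $\la[\xi,\eta],X\ra_q=-2\la\nabla_\xi X,\eta\ra_q=0$ for $X\in\mf p$. Hence $\nu$ is integrable, and $M$ is locally a product. This is a contradiction.
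\end{proof}

\section{Examples with co-index of symmetry equal to 4 and 5}

The examples in Section 6 with large centre have infinite fundamental group. We now show that, for $k\geq4$, simple connectivity does not remove the dependence on $z$.

\begin{thm}\label{unbounded}
For every $n\geq6$ there is a compact, simply connected, $n$-dimensional Riemannian manifold without local symmetric factors whose co-index of symmetry is $4$. There is also a real analytic one whose co-index of symmetry is $5$.
\end{thm}

\begin{proof}
Put $r=n-3$. Let $\psi_1,\dots,\psi_r$ be functions on $S^3$ with regular value $0$ such that the sets $\{\psi_j\leq0\}$ are disjoint closed balls. Let $B$ be the complement of these balls. We use the manifold of moment-angle type
\[
M=\{(x,w)\in S^3\times\mathbb C^r:|w_j|^2=\psi_j(x)\text{ for all } j\}.
\]
It is compact and has dimension $n$. It contains $B\times T^r$ as the complement of a submanifold of codimension two. Since $B$ is simply connected and each circle factor of $T^r$ has a fixed point, $M$ is simply connected.

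Let $\Gamma$ be a smooth function on $\bar B$ with values in symmetric $r\times r$ matrices which has the following property:
\begin{enumerate}
\item[$(*)$] $\Gamma$ is positive definite on $B$, and on $\{\psi_j=0\}$ we have $\ker\Gamma=\R e_j$ and $\Gamma_{jj}/\psi_j>0$.
\end{enumerate}
The $j$-th row of $\Gamma$ is divisible by $\psi_j$. So for every metric $g_0$ on $S^3$, formula \eqref{torusmetric} shows that $g_0+g_\Gamma$ is a smooth metric on $M$. It is analytic if the data are. On $B\times T^r$ it has the form in Lemma \ref{family}, with
\[
g_B=g_0+\sum_j\frac{\Gamma_{jj}}{4\psi_j^2}\,d\psi_j^2,\qquad g_b=\Gamma(b).
\]
By Remark \ref{generic} we can choose $g_0$ so that $g_B$ has no local Killing fields. By Lemma \ref{family} and semicontinuity, $i_{\mf s}(M)$ is then the minimum of $\dim N_b$. Moreover, $M$ has no local symmetric factor provided that no non-zero vector lies in $N_b$ for all $b$ in an open set. It remains to choose $\psi_j$ and $\Gamma$.

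\emph{Co-index $4$.} Cut $S^3$ into $r$ congruent open lunes $U_j=\{\ell_j>0,\ \ell'_j>0\}$, where $\ell_j,\ell_j'$ are linear. Let $f_j$ be a positive multiple of $\exp(-1/(\ell_j\ell_j'))$ on $U_j$, and zero elsewhere. Its only critical point in $U_j$ is a non-degenerate maximum, whose value we normalize to $2$. Put $\psi_j=1-f_j$. Let $\eta_1,\dots,\eta_r$ be the first $r$ orthonormal Legendre polynomials on $[0,1]$, and define
\[
\alpha_j=\eta_je_j+\frac12\sum_{l\neq j}\eta_le_l,\qquad
\Gamma=\Id-\sum_j\int_0^{f_j}\alpha_j(s)\alpha_j(s)^T\,ds .
\]
On $\bar U_j\cap\bar B$, orthonormality gives
\[
\Gamma=\tfrac34(\Id-e_je_j^T)+\int_{f_j}^1\alpha_j(s)\alpha_j(s)^T\,ds .
\]
Since $\eta_j(1)\neq0$, property $(*)$ holds. On $U_j\cap B$ we have $df_j\neq0$, so $N_b$ is the hyperplane $\alpha_j(f_j(b))^\perp$. These sets have dense union, so the index of symmetry is $r-1$ and $k=4$. As the $\eta_l$ are linearly independent polynomials, no non-zero vector lies in $N_b$ on an open set.

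\emph{Co-index $5$.} Let the $\psi_j$ be affine functions cutting off disjoint caps. The function $t=\sum_j j\psi_j^{-1}/\sum_j\psi_j^{-1}$ extends analytically to $\bar B$, with $t=j$ on $\{\psi_j=0\}$. Let $L_1,\dots,L_r$ be the Lagrange polynomials for the nodes $1,\dots,r$. For $v\in\R^r$ put $\bar v=\sum_lv_l$, and define
\[
\Gamma(v,v)=\sum_l\bigl(v_l-L_l(t)\bar v\bigr)^2+\psi_1\cdots\psi_r\,\bar v^2 .
\]
This form is positive definite on $B$ and has kernel $\R e_j$ on $\{\psi_j=0\}$. Also $\Gamma_{jj}=\psi_1\cdots\psi_r+O(\psi_j^2)$, so $(*)$ holds. With $\lambda_t(v)=\sum_lL_l'(t)v_l$ we have
\[
d\Gamma(v,v)=-2\bar v\,\lambda_t(v)\,dt+\bar v^2\,d\Bigl(\sum_lL_l(t)^2+\psi_1\cdots\psi_r\Bigr).
\]
The linear forms $v\mapsto\bar v$ and $\lambda_t$ are independent, since $\lambda_t(1,\dots,1)=0$ and $\lambda_t(1,2,\dots,r)=1$. So on the dense set where $dt\neq0$ we have
\[
N_b=\{v:\bar v=\lambda_t(v)=0\},
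\]
which has dimension $r-2$. Hence $k=5$. If $v\in N_b$ on an open set, then the polynomial $\sum_lv_lL_l$ is constant. So all $v_l$ are equal, and $\bar v=0$ gives $v=0$.
\end{proof}

By Theorems \ref{main} and \ref{three}, a product with co-index at most $5$ of two compact simply connected manifolds without local symmetric factors has dimension at most $8$. So the manifolds in Theorem \ref{unbounded} are irreducible for $n\geq9$.

\begin{thebibliography}{9}

\bibitem{BCS} R.~Beig, P.~T.~Chru\'sciel and R.~Schoen, KIDs are non-generic, \emph{Ann. Henri Poincar\'e} 6 (2005), 155--194; arXiv:gr-qc/0403042.

\bibitem{BOR} J.~Berndt, C.~Olmos and S.~Reggiani, Compact homogeneous Riemannian manifolds with low coindex of symmetry, \emph{J. Eur. Math. Soc.} 19 (2017), 221--254; arXiv:1312.6097.

\bibitem{COR} \'A.~Cidre-D\'iaz, C.~E.~Olmos and A.~Rodr\'iguez-V\'azquez, The index of symmetry and homogeneous fibrations, arXiv:2605.27585.

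\bibitem{Hel} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{Hoe} C.~A.~Hoelscher, Classification of cohomogeneity one manifolds in low dimensions, \emph{Pacific J. Math.} 246 (2010), 129--185.

\bibitem{KMP} S.~K.~Kim, D.~McGavran and J.~Pak, Torus group actions on simply connected manifolds, \emph{Pacific J. Math.} 53 (1974), 435--444.

\bibitem{ORT} C.~Olmos, S.~Reggiani and H.~Tamaru, The index of symmetry of compact naturally reductive spaces, \emph{Math. Z.} 277 (2014), 611--628.

\bibitem{Pod} F.~Podest\`a, The index of symmetry of a flag manifold, \emph{Rev. Mat. Iberoam.} 31 (2015), 1415--1422.

\bibitem{Reg} S.~Reggiani, Manifolds admitting a metric with co-index of symmetry 4, arXiv:1812.04780.

\end{thebibliography}

\end{document}
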